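# The Evolution of the Fitted Moments of MLLA Parton Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract**

The moments obtained by fitting the peak of the logarithmic scaled energy spectrum are calculated analytically, in the modified leading logarithmic approximation (MLLA) and its next-to-MLLA extension. The width, skewness and kurtosis at the peak are shown to follow exactly from the evolution of the peak height and position, for any cut-off. At high energy the fitted moments differ from the true ones by parameter-free terms which existing predictions omit. An exact constraint on the parton–hadron normalisation is also derived.

## 1 Introduction

The spectrum of soft hadrons in a jet is usually calculated in the MLLA and related to experiment by local parton hadron duality (LPHD) [1,2,3]. The analytic predictions concern the moments of the whole spectrum. Experiments cover only part of it, and generally quote the parameters of a distorted Gaussian fitted around the peak.

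Brook and Skillicorn [4] showed numerically that these are not the same quantities. The skewness and kurtosis from a fit to the MLLA spectrum differ markedly from those calculated by Fong and Webber [5] and by Dokshitzer, Khoze and Troyan [6]. They also found that the LPHD normalisation falls with energy, and suggested the parton cut-off as the cause.

The theory has since been extended in several directions. Albino *et al.* [7] evolved a fitted input spectrum numerically, and Pérez-Ramos [8] evaluated the spectrum by steepest descent. The time-like splitting functions have been resummed through the third logarithms [9]. Pérez-Ramos and d'Enterria [10] calculated the moments in the next-to-MLLA with a two-loop coupling (NMLLA+NLO\*). Their analysis, like that of [5], identifies the fitted parameters with the true moments.

In this paper the fitted quantities themselves are calculated. Exact relations are found for the shape of the peak. They hold at finite energy, for both the MLLA and NMLLA+NLO\* equations, and involve neither the cut-off nor the tails. The difference between fitted and true moments is then obtained for its first two orders in $\sqrt{\alpha_s}$. It enters the kurtosis at MLLA order, and the width and skewness at NMLLA order. No symmetric choice of fit range removes it from both the skewness and the kurtosis.

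## 2 Single Particle Spectra

Let $\bar D(\xi,L)$ be the spectrum in $\xi=\ln(Q/E)$, where $Q$ is the jet energy and $L=\ln(Q/\Lambda)$. A dot denotes $d/dL$. The constants needed are

$$a=\frac{11N_c}{3}+\frac{2n_f}{3N_c^2},\qquad b=\frac{11N_c}{3}-\frac{2n_f}{3},\qquad B=\frac ab,\qquad c=\frac{4N_c}{b}.$$

For three flavours, $B=101/81$ and $c=4/3$. With $\Omega=\partial_L+\partial_\xi$, $\hat a=a/4N_c$ and $\gamma_0^2=2N_c\alpha_s/\pi$, the evolution equation is

$$\Omega\,\partial_L\bar D=\left[1-\hat a\,\Omega+a_2\Omega^2\right](\gamma_0^2\bar D).\tag{1}$$

The MLLA has $a_2=0$ and $\gamma_0^2=c/L$ [6,11]. The dominant NMLLA+NLO\* component obeys Eq. (1) with a two-loop coupling and a non-zero constant $a_2$ (Eq. (26) of [10]). Expanding the derivatives gives

$$\bar D_{LL}+(1-u)\bar D_{L\xi}-u\bar D_{\xi\xi}+\beta(\bar D_L+\bar D_\xi)=\Gamma\bar D,\tag{2}$$

where, with $\mu=a_2\gamma_0^2$,

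$$u=\frac{\mu}{1-\mu},\qquad \beta=\frac{\hat a\gamma_0^2-2\dot\mu}{1-\mu},\qquad \Gamma=\frac{\gamma_0^2-\hat a\,d\gamma_0^2/dL+\ddot\mu}{1-\mu}.$$

In the MLLA, $u=0$, $\beta=B/L$ and $\Gamma=c/L+B/L^2$. The cut-off $Q_0$ enters only through the boundary conditions.

The MLLA solution with $Q_0=\Lambda$ is the limiting spectrum. Its standard Bessel representation [1,2,3] can be written, with $y=L-\xi$, as

$$\bar D=\frac cB\left(\frac\xi L\right)^{B}F,\qquad F=\int_{-\pi/2}^{\pi/2}\frac{d\tau}{\pi}\,(1+e^{-2i\tau})^B\,{}_0F_1(;B+1;cT),$$

$$T=\xi y\,(1+e^{2i\tau})\,\frac{\ln(y/\xi)+2i\tau}{ye^{2i\tau}-\xi}.\tag{3}$$

The true cumulants are $K_n=(-\partial_\omega)^n\ln D(\omega)|_{\omega=0}$, where $D(\omega)=\int d\xi\,e^{-\omega\xi}\bar D$. The mean is $l=K_1$ and the dispersion is $\sigma=\sqrt{K_2}$. The reduced cumulants are $k_n=K_n/\sigma^n$, with skewness $s=k_3$ and kurtosis $k=k_4$.

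Fitted quantities carry a hat. The distorted Gaussian of [5] is $e^P$, with

$$P=\text{const}-\tfrac12\hat\delta^2+\tfrac16\hat s\,\mathrm{He}_3(\hat\delta)+\tfrac1{24}\hat k\,\mathrm{He}_4(\hat\delta),\qquad \hat\delta=\frac{\xi-\hat l}{\hat\sigma},\tag{4}$$

where the $\mathrm{He}_n$ are Hermite polynomials. A fit therefore determines a quartic $P(\xi)$. Let $Z$ be a standard normal variable, and average at $\xi=\hat l+\hat\sigma Z$. Since $\langle\mathrm{He}_n(Z)\rangle=0$ for $n\ge1$, the parameters satisfy

$$\langle P'\rangle=0,\qquad \hat\sigma^2\langle P''\rangle=-1,\qquad \hat s=\hat\sigma^3\langle P'''\rangle,\qquad \hat k=\hat\sigma^4P''''.\tag{5}$$

## 3 Behaviour of Theoretical Spectra

Consider any solution of Eq. (2) with a smooth, non-degenerate maximum of height $H(L)$ at $\xi_*(L)$. Let $V=\dot\xi_*$ and $\gamma=\dot H/H$. Let $d_n$ and $h_n$ be the $n$th $\xi$-derivatives of $\bar D$ and $\ln\bar D$ at the maximum.

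In the frame moving with the peak, $\partial_L$ becomes $\partial_L-V\partial_\xi$. Differentiating Eq. (2) $n$ times in $\xi$ then gives

$$U d_{n+2}=\ddot d_n+\beta\dot d_n-\Gamma d_n+M\dot d_{n+1}+Jd_{n+1},\tag{6}$$

with

$$U=(1-V)(V+u),\qquad M=1-u-2V,\qquad J=\beta(1-V)-\dot V.$$

The recursion starts from $d_0=H$ and $d_1=0$. Using $d_2=Hh_2$, $d_3=Hh_3$ and $d_4=H(h_4+3h_2^2)$, its first three steps are

$$Uh_2=\dot\gamma+\gamma^2+\beta\gamma-\Gamma,\tag{7}$$

$$Uh_3=M(\dot h_2+\gamma h_2)+Jh_2,\tag{8}$$

$$Uh_4=\ddot h_2+(2\gamma+\beta)\dot h_2-2Uh_2^2+M(\dot h_3+\gamma h_3)+Jh_3.\tag{9}$$

**Provided $U\ne0$, the height and position of the peak thus determine its width and all its higher shape coefficients.** No expansion in $\alpha_s$ has been made beyond Eq. (1). The relations hold for any $Q_0$ and any constant LPHD factor. They also survive any energy-independent smearing in $\xi$, since this maps solutions to solutions.

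For a narrow fit around the peak, $P$ tends to the Taylor polynomial with derivatives $h_2,h_3,h_4$. Eq. (5) then gives the fitted moments. Finite ranges are determined as well. The MLLA equation is hyperbolic, with characteristics at constant $\xi$ and constant $y$. If $0<V<1$, the path of the peak crosses both families, and $\bar D=H$, $\bar D_\xi=0$ are Cauchy data on it. By Riemann's theorem [12], these data fix the spectrum throughout the rectangle in $(\xi,y)$ spanned by the ends of the path.

With the peak width defined by $\Sigma^2=-1/h_2$, the MLLA form of Eq. (7) is

$$\frac{2N_c\alpha_s}{\pi}=\dot\gamma+\gamma^2+\frac BL\left(\gamma-\frac1L\right)+\frac{V(1-V)}{\Sigma^2}.\tag{10}$$

This relates the coupling to quantities measured at the peak alone.

The conditions required above hold for the limiting spectrum at every energy. **It is strictly log-concave in $\xi$, and its single maximum has $0<V<1$ and $\gamma>0$.**

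To prove this, let $\partial_1$ and $\partial_2$ be derivatives with respect to $\xi$ and $y$, taken as independent variables. A prime denotes $\partial_1-\partial_2$, the $\xi$-derivative at fixed energy. Define

$$r=\partial_1\ln\bar D,\qquad q=\partial_2\ln(L^B\bar D),\qquad R=-r',\qquad S=q'.$$

The MLLA equation takes either of the forms

$$\partial_1(\bar Dq)=\frac cL\bar D,\qquad \partial_2(L^B\bar Dr)=\left(\frac cL+\frac B{L^2}\right)L^B\bar D.\tag{11}$$

Hence $\partial_1q=c/L-qr$ and $\partial_2r=c/L+B/L^2-qr$. Since $L'=0$, differentiation gives $\partial_2R=-\partial_1S=rS-qR$, or

$$\partial_1(\bar DS)=\bar DqR,\qquad \partial_2(L^B\bar DR)=L^B\bar DrS.\tag{12}$$

The edge values follow from Eq. (3). For $y\ll\xi$,

$$T=y(1+e^{2i\tau})\left[\ln(\xi/y)-2i\tau\right]\left[1+O(y/\xi)\right].$$

For $\xi\ll y$ the same holds with $\xi\leftrightarrow y$ and $\tau\to-\tau$. Both expansions may be differentiated, with the following results.

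- As $y\to0$, $F=1+cy\ln(\xi/y)+O(y)$. Therefore $r\to0$, $q\to+\infty$ and $\xi^2R\to B+c\xi$.
- As $\xi\to0$, $F\to1$ and $\xi^2R\to B$. Both $\bar Dq$ and $\bar DS$ vanish, because $\bar D\sim\xi^B$ while $q$ and $S$ grow at most logarithmically.
- Since $T$ is homogeneous of degree one, $F=1+O(L)$ and $\xi^2R=B+O(L)$ at small $L$, uniformly in $\xi/L$.

Thus $F$ and $\xi^2R$ are continuous up to the edges and positive at small $L$. Suppose that one of them first vanishes at $L=L_1$. For $L<L_1$, integrating Eq. (11) from the edges gives $q>0$ and $r>0$. The first of Eqs. (12) then gives $S>0$. It follows that $L^B\bar D$ and $L^B\bar DR$ both increase with $y$, so

$$F\ge1,\qquad F\,\xi^2R\ge B+c\xi.$$

By continuity these bounds hold at $L_1$, which is a contradiction. Therefore $\bar D,r,q,R,S$ are positive at all energies, and

$$(\ln\bar D)''=-R-S<0.$$

The slope $(\ln\bar D)'=r-q+B/L$ runs from $+\infty$ to $-\infty$, so it has exactly one zero. Its derivatives $\partial_1$ and $\partial_2$ are $-R$ and $S$. The zero therefore moves with $V=S/(R+S)\in(0,1)$, and there $\gamma=r>0$. This completes the proof.

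## 4 Behaviour of Fitted Moments

The fitted and true moments are now compared at large $z=2\sqrt{cL}$, where $1/z\propto\sqrt{\alpha_s}$. The limiting spectrum is treated first.

Let $v=2\xi/L-1$ and $\alpha=\frac12\ln(y/\xi)$. Eq. (3) gives

$$|T|=L\sqrt{1-v^2}\,\cos\tau\left[\frac{\alpha^2+\tau^2}{\sinh^2\alpha+\sin^2\tau}\right]^{1/2}\le L\sqrt{1-v^2}\;\tau\cot\tau.$$

Since $|{}_0F_1(;B+1;x)|\le e^{2\sqrt{|x|}}$, it follows that

$$\bar D\le\text{const}\times\exp\left[z(1-v^2)^{1/4}\right].\tag{13}$$

At $v=0$, $T=L\tau\cot\tau$ has a single non-degenerate maximum, at $\tau=0$. Laplace's method [13] therefore gives, uniformly for small complex $v$,

$$\ln\bar D\sim z\phi_0(v)+\text{const}\times\ln z+\phi_1(v)+\phi_2(v)/z+\dots\tag{14}$$

The $\phi_j$ are analytic, and the first two are known from [8]. The symmetry of $T$ makes $\phi_0$ even. Also $\phi_0(0)=1$, and Eq. (13) implies $\phi_0''(0)<0$.

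By Eq. (13), the tails contribute exponentially little to every moment. In the variable $\delta=(\xi-l)/\sigma$, the spectrum is thus a Gaussian times an asymptotic series with polynomial coefficients. A Gaussian times a polynomial is determined by its moments, so this series is the Edgeworth series [14] in the true cumulants.

The cumulants follow from the usual anomalous-dimension expansion [5,6]. Put $D(\omega)=L^{(1-B)/2}e^{-\omega L/2}f$, $p=\omega L/z$ and $\theta=2L\partial_L=z\partial_z+p\partial_p$. Then $g=\theta\ln f$ obeys

$$\theta g+g^2=z^2(1+p^2)-2Bpz+(B+1)^2.$$

With $\rho=\sqrt{1+p^2}$, iteration gives

$$g=z\rho-\frac12-\frac{Bp}{\rho}-\frac{p^2}{2\rho^2}+\frac1z\left[-\frac{Bp^3}{\rho^4}+\text{terms even in }p\right]+O(z^{-2}).\tag{15}$$

A term $z^jp^n$ in $g$ contributes $z^jp^n/(j+n)$ to $\ln f$. Write $K_n=(L/z)^n\kappa_n$. Integration constants affect $\kappa_n$ only at order $z^{-n}$, and to the orders displayed

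$$\kappa_2=\frac z3-\frac12,\qquad \kappa_4=-\frac{3z}5+3,\qquad \kappa_6=\frac{45z}7-60,\qquad \kappa_8=-175z,$$

$$\kappa_3=-B+\frac{3B}z,\qquad \kappa_5=9B-\frac{60B}z,\qquad \kappa_7=-225B.$$

In particular,

$$s=-B\left(\frac3z\right)^{3/2}\left[1-\frac{3}{4z}+\dots\right],\qquad k=-\frac{27}{5z}\left[1-\frac2z+\dots\right].\tag{16}$$

The formulae of Fong and Webber are the first terms of these series; the remainder is known to be sizeable at LEP energies [11]. Eliminating $z$ and $B$ leaves relations with no free parameter:

$$k_5=5sk\left(1+\frac{5k}{162}\right),\qquad k_6=\frac{125}{21}k^2\left(1+\frac{25k}{162}\right),$$

$$k_7=\frac{625}{9}sk^2,\qquad k_8=\frac{21875}{243}k^3.\tag{17}$$

In Eqs. (17)–(21), omitted terms are $O(z^{-4})$ for even quantities and $O(z^{-9/2})$ for odd ones.

Up to a constant, the logarithm of the Edgeworth series is

$$-\frac{\delta^2}2+\ln\Big\langle\exp\sum_{n\ge3}\frac{k_n}{n!}(\delta+iZ)^n\Big\rangle=-\frac{\delta^2}2+\sum_n\frac{e_n}{n!}\mathrm{He}_n(\delta).$$

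It is expanded using $\langle(\delta+iZ)^n\rangle=\mathrm{He}_n(\delta)$ and $\mathrm{He}_m\mathrm{He}_n=\sum_jj!\binom mj\binom nj\mathrm{He}_{m+n-2j}$. The coefficients are

$$\begin{aligned}
e_1&=-\tfrac16sk-\tfrac1{24}kk_5+\tfrac23sk^2,\\
e_2&=-\tfrac16k^2-\tfrac12s^2-\tfrac1{24}kk_6+\tfrac23k^3,\\
e_3&=s-\tfrac32sk-\tfrac16sk_6-\tfrac12kk_5+\tfrac{89}{12}sk^2,\\
e_4&=k-\tfrac32k^2-3s^2-\tfrac23kk_6+\tfrac{89}{12}k^3,\\
e_5&=k_5-10sk-\tfrac52sk_6-5kk_5+60sk^2,\\
e_6&=k_6-10k^2-\tfrac{15}2kk_6+60k^3,\\
e_7&=k_7-21sk_6-35kk_5+280sk^2,\\
e_8&=k_8-56kk_6+280k^3.
\end{aligned}\tag{18}$$

Now write $\ln\bar D=\sum_nt_n\delta^n/n!$. Then $t_n=\sum_j(-\frac12)^je_{n+2j}/j!$, with an additional $-1$ in $t_2$. Inserting Eq. (17) gives

$$\begin{aligned}
t_1&=-\tfrac12s-\tfrac1{24}sk+\tfrac1{9072}sk^2, & t_2&=-1-\tfrac12k+\tfrac{13}{168}k^2+s^2-\tfrac{413}{11664}k^3,\\
t_3&=s+sk-\tfrac{143}{4536}sk^2, & t_4&=k+\tfrac{11}{21}k^2-3s^2-\tfrac{1409}{13608}k^3,\\
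t_5&=-5sk-\tfrac{5045}{1134}sk^2, & t_6&=-\tfrac{85}{21}k^2-\tfrac{335}{162}k^3,\\
t_7&=\tfrac{445}9sk^2, & t_8&=\tfrac{8915}{243}k^3.
\end{aligned}\tag{19}$$

The distorted Gaussian retains only the terms that are at most linear in $s$ and $k$.

A least-squares fit of $\ln\bar D$, with weight $W(\delta)$ on a fixed bounded range, projects this series onto the quartics. A fit of $\bar D$ itself, with errors $\Delta\bar D$, has the same normal equations with $W=(\bar D/\Delta\bar D)^2$. The two differ by the square of the residual, which is $O(z^{-4})$.

For symmetric $W$, write the monic orthogonal polynomials as

$$p_5=\delta^5-A_5\delta^3+C_5\delta,\qquad p_6=\delta^6-A_6\delta^4+C_6\delta^2-\text{const}.$$

The projection replaces $\delta^5$ by $\delta^5-p_5$ and $\delta^6$ by $\delta^6-p_6$. For uniform weight on $|\delta|\le w$ these are scaled Legendre polynomials, with

$$A_5=\tfrac{10}9w^2,\qquad C_5=\tfrac5{21}w^4,\qquad A_6=\tfrac{15}{11}w^2,\qquad C_6=\tfrac5{11}w^4.$$

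Projecting $\delta^7$ and $\delta^8$ in the same way, the fitted quartic has coefficients

$$\begin{aligned}
\tilde t_1&=t_1-\frac{w^4t_5}{504}-\frac{w^6t_7}{16632}, & \tilde t_2&=t_2-\frac{w^4t_6}{792}-\frac{w^6t_8}{30888},\\
\tilde t_3&=t_3+\frac{w^2t_5}{18}+\frac{w^4t_7}{792}, & \tilde t_4&=t_4+\frac{w^2t_6}{22}+\frac{w^4t_8}{1144}.
\end{aligned}\tag{20}$$

Define $E_1=\tilde t_1+\frac12\tilde t_3=O(z^{-5/2})$ and $E_2=1+\tilde t_2+\frac12\tilde t_4=O(z^{-2})$. Solving Eq. (5) by iteration gives

$$\frac{\hat l-l}{\sigma}=E_1+\tfrac12sE_2,\qquad \frac{\hat\sigma}{\sigma}=1+\tfrac12\left(1+\tfrac12k\right)E_2,$$

$$\hat s=\tilde t_3+\tfrac32sE_2+kE_1,\qquad \hat k=\tilde t_4+2kE_2.\tag{21}$$

**For any symmetric weight, the leading differences between fitted and true moments are therefore**

$$\begin{aligned}
\hat l&=l+\sigma sk\left[\tfrac{11}{24}-\tfrac18A_5+\tfrac1{24}C_5+O(z^{-1})\right],\\
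\hat\sigma&=\sigma\left[1+\left(\tfrac{19}{112}-\tfrac{17}{504}A_6+\tfrac{17}{3024}C_6\right)k^2+O(z^{-3})\right],\\
\hat s&=s\left[1+\left(1-\tfrac14A_5\right)k+O(z^{-2})\right],\\
\hat k&=k\left[1+\left(\tfrac{11}{21}-\tfrac{17}{126}A_6\right)k+O(z^{-2})\right].
\end{aligned}\tag{22}$$

For the $\pm1\sigma$ range used in [4], with uniform weight, Eqs. (19)–(21) give the next order as well:

$$\begin{aligned}
\hat l&=l+\sigma sk\left[0.329+0.024k+O(z^{-2})\right],\\
\hat\sigma&=\sigma\left[1+0.126k^2-\tfrac14s^2+0.005k^3+O(z^{-4})\right],\\
\hat s&=s\left[1+\tfrac{13}{18}k+0.492k^2+O(z^{-3})\right],\\
\hat k&=k+\tfrac{157}{462}k^2-3s^2+0.339k^3+O(z^{-4}).
\end{aligned}\tag{23}$$

The brackets in Eq. (16) thus become $1-4.65/z$ for the fitted skewness and $1-3.84/z$ for the fitted kurtosis. The fit nearly doubles the MLLA correction to $k$, and multiplies the first correction to $s$ by about six.

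**No symmetric weight removes both of these effects.** By Eq. (22), this would require $A_5=4$ and $A_6=66/17<4$. However, orthogonal polynomials satisfy $p_6=\delta p_5-\eta p_4$ with $\eta>0$, so $A_6=A_5+\eta>A_5$. With uniform weight the two corrections vanish separately, at $w\simeq1.90$ and $w\simeq1.69$.

The remedy is to fit $\exp\sum_{n\le8}t_n\delta^n/n!$, with the coefficients of Eq. (19). This has five parameters, like the distorted Gaussian. It differs from the spectrum only at relative order $z^{-4}$. It therefore returns $s$, $k$, $l/\sigma$ and $\ln\sigma$ to that accuracy on any fixed range in $\delta$, symmetric or not.

The methods of the last two sections can be checked against each other. At high energy $V=\frac12+B/2z+O(z^{-3})$, $H\propto z^{-B-1}e^z$ and $h_2\simeq-3z/L^2$. Eq. (8) then gives $h_3/h_2\simeq9B/(zL)$. This equals $-s/\sigma$, as Eq. (19) requires.

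The results extend beyond the limiting spectrum, because Eq. (17) uses only the terms displayed in Eq. (15).

- A different cut-off or input spectrum adds constants to the $K_n$, which are of too high an order to matter.
- The quark and gluon coefficient functions change $\ln f$ at order $1/z$, by terms that are even or linear in $\omega$.
- The NMLLA+NLO\* anomalous dimension (Eq. (34) of [10]) changes $g$ at order $1/z$, again by even or linear terms.

Eqs. (17)–(23) are therefore unchanged, apart from logarithms of $z$ in the remainders. This extension holds order by order in perturbation theory, with the usual assumption that the growing solution dominates. The control of the remainders given above is for the limiting spectrum.

## 5 Comparison with data

No new fit to data is made here, but two consequences for such comparisons follow.

The first concerns the moments. Before the predictions of [5,10] are compared with fitted parameters, they must be converted as in Section 4. Otherwise $s$ and $k$ miss terms of relative order $\sqrt{\alpha_s}$, and $\sigma$ misses terms of relative order $\alpha_s$. The mean is affected only beyond NMLLA accuracy.

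At the $\mathrm Z^0$ mass, with $\Lambda=250$ MeV, $z$ is only 5.3. Successive terms of Eq. (23) are then comparable, so the series indicates the size of the effect without fixing it precisely. Eqs. (7)–(10) involve no such expansion.

The second concerns the LPHD factor. In [4] it is defined as a ratio of peak heights. It falls from about 1.4 to 1.2 between the TASSO and LEP II energies, and is fitted by a straight line in $\ln Q$.

Suppose that the hadron spectrum, after mass corrections, is an MLLA solution with the same $\Lambda$ as the limiting spectrum but any cut-off or input. Denote its peak quantities by a subscript 1, and let $K=H_1/H$. Eq. (7) reads $\ddot H+\beta\dot H-\Gamma H=-UH/\Sigma^2$ for each spectrum. Forming the Wronskian gives the exact identity

$$\frac{d}{dL}\left(L^BH^2\dot K\right)=L^BH^2K\left(\frac{U}{\Sigma^2}-\frac{U_1}{\Sigma_1^2}\right).\tag{24}$$

If the two peaks move at the same rate and $\Sigma_1\ge\Sigma$, the right-hand side is non-negative. A negative slope $\dot K$ must then shrink at least as fast as $1/(L^BH^2)$. Since $H$ increases with energy (Section 3), **no cut-off can produce a linearly falling $K$ together with a peak at least as broad as that of the limiting spectrum.**

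The asymptotic form $L^BH^2\propto e^{2z}/z^2$ suggests that the slope must shrink by roughly an order of magnitude over the range studied in [4]. A fall which levels off is allowed, and OPAL find $K$ consistent with a constant above 130 GeV [15].

A linear fall instead requires

$$\frac1{\Sigma_1^2}-\frac1{\Sigma^2}=\frac{2\gamma+B/L}{V(1-V)}\,\frac{|\dot K|}{K}.$$

With $|\dot K|/K\approx0.06$ and $2\gamma+B/L\approx(z-1)/L$, this is about $0.2$ at the $\mathrm Z^0$. The hadronic peak would have to be distinctly narrower than the limiting one. The data of [4] have a larger $\hat\sigma$ than the limiting spectrum but a less negative $\hat k$, and these act on $\Sigma$ in opposite directions. The test should therefore be made on $\Sigma$ itself.

## 6 Conclusions

The moments measured around the peak of the scaled energy spectrum have been calculated analytically. At any energy, the shape of the peak follows exactly from the evolution of its height and position, independently of the cut-off and of the unmeasured tails. The limiting spectrum has been proved to have a single, log-concave hump, so these relations always apply to it.

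The discrepancy between fitted and true moments observed in [4] has been derived at high energy. It is given by parameter-free terms, which are of the same order as corrections already kept in the MLLA and NMLLA+NLO\* predictions. A symmetric choice of range cannot remove it from both higher moments, but a modified five-parameter fit function does so through the orders calculated.

The drift of the LPHD factor is tied exactly to the width of the peak. This provides a direct test of whether the cut-off can be responsible for it.
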